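\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\IH}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}

\title[Moduli of entire solutions]{Moduli of entire solutions for competitive systems with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct nonnegative entire solutions to the system
\[
\begin{cases}
-\Delta u_1=\alpha u_1^{2^*-1}+(1-\alpha)u_1^{\frac2{N-2}}u_2^{\frac N{N-2}}&\text{in }\R^N,\\
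-\Delta u_2=\alpha u_2^{2^*-1}+(1-\alpha)u_2^{\frac2{N-2}}u_1^{\frac N{N-2}}&\text{in }\R^N,
\end{cases}
\]
by gluing bubbles along trees in hyperbolic space, with no error term and no balancing condition. The construction applies to all $\alpha>1$ close to $1$ in each dimension $N\ge5$, and to each $\alpha>1$ in all large dimensions. Modulo conformal maps, it gives families of finite energy solutions with arbitrarily many parameters and no symmetry at all. It also gives entire solutions of infinite energy, which may exceed any prescribed growth.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the set of solutions to the critical Gross--Pitaevskii system
\begin{equation}\label{S}
\begin{cases}
-\Delta u_1=\alpha u_1^{2^*-1}+(1-\alpha)u_1^{\frac2{N-2}}u_2^{\frac N{N-2}}&\text{in }\R^N,\\
-\Delta u_2=\alpha u_2^{2^*-1}+(1-\alpha)u_2^{\frac2{N-2}}u_1^{\frac N{N-2}}&\text{in }\R^N,\\
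u_1\ge0,\ u_2\ge0,\quad u_1,u_2\in C^2(\R^N),
\end{cases}
\end{equation}
where $2^*=\frac{2N}{N-2}$. We say that a solution has \emph{finite energy} if $u_i\in L^{2^*}(\R^N)$ and $|\nabla u_i|\in L^2(\R^N)$ for $i=1,2$.

For $\alpha=1$ the equations decouple. By the theorem of Caffarelli, Gidas and Spruck \cite{CGS}, each nonzero component is then a bubble
\[
U_{\delta,y}(x)=\frac{[N(N-2)\delta^2]^{\frac{N-2}4}}{(\delta^2+|x-y|^2)^{\frac{N-2}2}},\qquad U:=U_{1,0}.
\]
Guo and Liu \cite{GL} extended the classification to the cooperative range $0<\alpha<1$. In both cases a solution automatically has finite energy and is radial, and there are finitely many solutions up to conformal maps. Isolated singularities in the cooperative range are studied in \cite{CL,CYY}. One would like to know how much of this rigidity survives in the \emph{competitive} range $\alpha>1$.

Radial symmetry does not survive. Gladiali, Grossi and Troestler \cite{GGT}, whose work motivates ours, found radial and nonradial solutions bifurcating from $(U,U)$ at a sequence of values $\alpha_n^*\to+\infty$. They also discussed the difficulty of counting them. Solutions invariant under a group with infinite orbits were obtained variationally in \cite{CP,CS}. Configurations made of one bubble and a regular polygon of bubbles are considered in \cite{GLW} for $N=3$ and in \cite{ChMP} for $N=4$. The result closest to ours is due to Ceresa Dussel, Medina and Pistoia \cite{CMP}, who construct nonnegative solutions of this polygonal type for $N\ge5$ and $\alpha$ close to $1$. All these works impose symmetries and look for solutions of finite energy. For subcritical exponents, periodic entire solutions were recently found in \cite{BY}.

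Three questions remain. Does a solution always keep \emph{some} symmetry? Is the set of finite energy solutions, for fixed $\alpha$, at least \emph{countable} modulo conformal maps? Does nonnegativity still force \emph{finite energy}? We show that all three answers are negative when $N\ge5$ and $\alpha$ is close to $1$, and also for any $\alpha>1$ when $N$ is large.

Our tool is the sublinearity of the coupling for $N\ge5$, which is usually an obstacle (see \cite{GGT,CMP}). It allows a component to vanish on an open set. Such \emph{dead cores} were found in competitive Schr\"odinger systems in \cite{GZ,GGZ,TVY}. We construct a radial solution, called a \emph{neck}, which joins two bubbles and coincides \emph{exactly} with each of them on more than a hemisphere. Several necks can then be planted on the same bubble without interacting, and the operation can be repeated on the new bubbles.

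The gluing has several precedents. Trees of spheres appear in Schoen's construction of singular Yamabe metrics \cite{Sc}, where the necks exert forces which must be balanced. Sums of solutions with disjoint supports are familiar for scalar equations with sublinear absorption \cite{CEF}. Radial inclusions which are invisible from outside are the basis of the ``Swiss cheese'' model of Einstein and Straus \cite{ES}. Our main task is to prove that \eqref{S} has such an inclusion, and that it is small enough. We do so by shooting from the boundary of a dead core, in the two classes of Kelvin symmetry used in \cite{GGT}.

\section{Statement of the main results}\label{s2}

We identify $\IS^N$ with $\R^N\cup\{\infty\}$, the boundary of the hyperbolic space $\IH^{N+1}=\R^N\times(0,\infty)$. For $z=(y,\delta)\in\IH^{N+1}$ we write $U_z=U_{\delta,y}$. A M\"obius map $\phi$ of $\IS^N$ extends to an isometry of $\IH^{N+1}$. It acts on solutions by
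\[
\phi_*u=|(\phi^{-1})'|^{\frac{N-2}2}\,u\circ\phi^{-1},\qquad\text{and}\qquad \phi_*U_z=U_{\phi(z)}.
\]
Properties at the point $\infty$ are understood after a Kelvin transform. Two solutions $u,\tilde u$ are \emph{equivalent} if $\tilde u=\phi_*u$ for some $\phi$, up to exchanging the components. When $\tilde u=u$ we call such a $\phi$ a \emph{symmetry} of $u$.

Let $c_\alpha=\alpha^{-\frac{N-2}4}$. The solutions $(c_\alpha U_z,0)$ and $(0,c_\alpha U_z)$ will be called the \emph{pure bubbles} at $z$.

\begin{definition}\label{d-neck}
Let $\rho\in(0,\frac\pi2)$, $r_1=\cot\frac\rho2$ and $r_2=e^\ell/r_1>r_1$. A \emph{neck of aperture $\rho$ and length $\ell$} is a radial solution $V=(V_1,V_2)$ to \eqref{S} such that
\[
V=(c_\alpha U,0)\ \text{ for }|x|\le r_1,\qquad V_1,V_2>0\ \text{ for }r_1<|x|<r_2,
\]
and the inversion in the sphere $|x|=e^{\ell/2}$ is a symmetry of $V$.
\end{definition}

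In particular $V$ is a pure bubble at $(0,e^\ell)$ for $|x|\ge r_2$. Our first result provides necks in three regimes.

\begin{theorem}\label{t-neck}
Let $\rho\in(0,\frac\pi2)$. System \eqref{S} has a neck of aperture at most $\rho$ in each of the following cases:
\begin{itemize}
\item[i)] $N\ge5$ and $1<\alpha<\alpha_0$, for some $\alpha_0=\alpha_0(N,\rho)>1$;
\item[ii)] $N\ge5$ and $\alpha$ belongs to a sequence tending to $+\infty$, which depends on $N$ and $\rho$;
\item[iii)] $\alpha\ge\bar\alpha$ and $N\ge N_0(\bar\alpha,\rho)$, where $\bar\alpha>1$ is any number such that $\frac{\bar\alpha}{2\bar\alpha-1}<\sin^2\rho$.
\end{itemize}
\end{theorem}

In iii), every $\bar\alpha>1$ is allowed for some $\rho<\frac\pi2$, and every $\bar\alpha>\frac32$ is allowed for some $\rho<\frac\pi3$.

Fix now a neck of aperture $\rho$ and length $\ell$. Consider a finite or infinite tree $\T$ whose vertices are placed in $\IH^{N+1}$. We call it \emph{admissible} if its edges are geodesic segments of length $\ell$ and any two edges with a common vertex make an angle larger than $2\rho$.

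\begin{theorem}\label{t-tree}
Every admissible tree $\T$ determines, up to exchanging the components, a nonnegative classical solution $u_\T$ to the equations in \eqref{S} on $\IS^N\setminus\Sigma_\T$. Here $\Sigma_\T$ is a compact set with one point for each end of $\T$. Moreover:
\begin{itemize}
\item[i)] $u_\T$ and $u_{\T'}$ are equivalent if and only if $\T$ and $\T'$ are congruent, and the symmetries of $u_\T$ are exactly the isometries preserving $\T$;
\item[ii)] if $\T$ is finite, then $u_\T$ is a finite energy solution to \eqref{S}, and $\int_{\R^N}|\nabla u_\T|^2$ depends only on the number of edges;
\item[iii)] if $\T$ is infinite, then neither component of $u_\T$ belongs to $L^{2^*}$.
\end{itemize}
\end{theorem}

The angles of the tree are free parameters. This answers the first two questions of the Introduction.

\begin{theorem}\label{t-moduli}
Let $(N,\alpha)$ be as in Theorem \ref{t-neck}. For every $n\ge N$, System \eqref{S} has a continuous $n$-parameter family of pairwise nonequivalent finite energy solutions. They all have the same energy, and their only symmetry is the identity.
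\end{theorem}

Trees with one end answer the third question.

\begin{theorem}\label{t-infinite}
Let $(N,\alpha)$ be as in Theorem \ref{t-neck}. Then \eqref{S} has uncountably many nonequivalent solutions of infinite energy. One of them is radial and satisfies
\[
C^{-1}(1+|x|)^{-\frac{N-2}2}\le u_1+u_2\le C(1+|x|)^{-\frac{N-2}2}.
\]
If $\rho<\frac\pi3$, then for every $h\in C(\R^N)$ there are a solution to \eqref{S} and points $x_j\to\infty$ such that $\min\{u_1(x_j),u_2(x_j)\}\ge h(x_j)$ for all $j$.
\end{theorem}

For instance, all conclusions of Theorems \ref{t-moduli} and \ref{t-infinite} hold for $N\ge5$ and $\alpha$ close to $1$, and for every $\alpha\ge2$ once $N$ exceeds an absolute constant. When the competition is weak we can say more.

\begin{corollary}\label{c-weak}
Let $N\ge5$.
\begin{itemize}
\item[i)] Let finitely many disjoint open balls in $\R^N$ be given. For all $\alpha>1$ close to $1$ there is a finite energy solution which equals $(c_\alpha U,0)$ outside the balls and has $u_1u_2\not\equiv0$ in each of them.
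\item[ii)] Let $G$ be a finite subgroup of $O(N+1)$. For all $\alpha>1$ close to $1$ there is a finite energy solution whose group of symmetries is exactly $G$.
\end{itemize}
\end{corollary}

\begin{remark}
The Kelvin transforms of the solutions in Theorem \ref{t-infinite} have a nonremovable isolated singularity. Their Pohozaev invariant is nevertheless zero, because they are regular at infinity. If $\rho<\frac\pi3$, no bound on the blow-up rate is possible. So the local results of \cite{CGS} fail as well.
\end{remark}

\begin{remark}\label{r-many}
Theorems \ref{t-moduli} and \ref{t-infinite} extend to the system
\[
-\Delta u_i=\alpha u_i^{2^*-1}+(1-\alpha)u_i^{\frac2{N-2}}\sum_{j\ne i}u_j^{\frac N{N-2}}
\]
with any number of equations, and all components can be taken nontrivial. See the end of Section \ref{s4}.
\end{remark}

\begin{remark}
Our solutions satisfy $u_1+u_2>0$ but have dead cores, and we make no claim about solutions with $u_1u_2>0$ everywhere. For $N=3,4$ the strong maximum principle rules out necks. We do not know whether a neck exists for every pair $N\ge5$, $\alpha>1$.
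\end{remark}

In Section \ref{s3} we reduce the existence of a neck to a shooting problem. Section \ref{s4} contains the gluing and its consequences. We prove Theorem \ref{t-neck}\,i) in Section \ref{s5} and the other two cases in Section \ref{s6}.

\section{Preliminary results and the radial setting}\label{s3}

From now on $N\ge5$ and
\[
\ga=\frac2{N-2}\in\Bigl(0,\frac23\Bigr],\qquad a=1+\ga,\qquad b=\frac{\alpha-1}\alpha\in(0,1).
\]
The change of variables
\[
(u_1,u_2)(x)=(\alpha\ga^2)^{-\frac1{2\ga}}|x|^{-\frac1\ga}\,(u,v)(t),\qquad |x|=e^{\ga t},
\]
turns the radial form of \eqref{S} into
\begin{equation}\label{ode}
\begin{cases}
u''=u-u^{1+2\ga}+bu^\ga v^a,\\
v''=v-v^{1+2\ga}+bv^\ga u^a.
\end{cases}
\end{equation}
In this system we also allow $b=1$. The bubble $c_\alpha U$ becomes
\[
\omega(t)=\Bigl(\frac{\sqrt a}{\cosh\ga t}\Bigr)^{1/\ga}=Ae^{-|t|}\bigl(1+e^{-2\ga|t|}\bigr)^{-1/\ga},\qquad A=(4a)^{\frac1{2\ga}}.
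\]
Put $e_u=\frac12(u'^2-u^2)+\frac1{2a}u^{2a}$, and define $e_v$ likewise. Then $e_u'=bu^\ga v^au'$ and $e_v'=bv^\ga u^av'$, so $e_u+e_v-\frac ba(uv)^a$ is constant. We only consider solutions for which this constant vanishes:
\begin{equation}\label{energy}
e_u+e_v=\frac ba(uv)^a.
\end{equation}
Since $b\le1$, this implies $u'^2+v'^2\le u^2+v^2$. Hence a solution can be continued, in a unique way, as long as both components stay positive.

The next lemma lets the second component start from zero at any time.

\begin{lemma}\label{l-start}
For every $\tau\in\R$ and $b\in(0,1]$ there is a $C^2$ solution $(u_\tau,v_\tau)$ to \eqref{ode}--\eqref{energy} which equals $(\omega,0)$ for $t\le\tau$ and has $v_\tau>0$ for $t>\tau$ close to $\tau$. As long as both components stay positive, it depends continuously in $C^1$ on $(\tau,b)$.
\end{lemma}

\begin{proof}
Let $\nu=\frac2{1-\ga}$, so that $\nu\ga=\nu-2$. We use the variable $\sigma=t-\tau\in[0,\sigma_0]$ and write $v=\sigma^\nu\psi$. The problem becomes
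\begin{align*}
u(\sigma)&=\omega(\tau)+\omega'(\tau)\sigma+\int_0^\sigma(\sigma-\zeta)\bigl(u-u^{1+2\ga}+bu^\ga v^a\bigr)(\zeta)\,d\zeta,\\
\psi(\sigma)&=\int_0^1(1-\zeta)\zeta^{\nu-2}\Bigl[b\,(u^a\psi^\ga)(\sigma\zeta)+\sigma^2\zeta^2\bigl((1-v^{2\ga})\psi\bigr)(\sigma\zeta)\Bigr]d\zeta.
\end{align*}
Let $\psi_0>0$ be given by $\nu(\nu-1)\psi_0^{1-\ga}=b\,\omega(\tau)^a$. We work in $C([0,\sigma_0])^2$, near the constant pair $(\omega(\tau),\psi_0)$. The right-hand sides move this pair by $O(\sigma_0)$. The first one has Lipschitz constant $O(\sigma_0^2)$. The second one has a bounded Lipschitz constant in $u$, and a Lipschitz constant close to $\ga<1$ in $\psi$.

Use the norm $\max\{M\|u\|_\infty,\|\psi\|_\infty\}$ with $M$ large. For small $\sigma_0$ we get a contraction of a small ball, locally uniformly in $(\tau,b)$. Its fixed point is continuous in $(\tau,b)$. Past $\sigma_0$ the standard theory applies.
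\end{proof}

\begin{lemma}\label{l-reflect}
Let $\tau>0$, $b<1$ and $(u,v)=(u_\tau,v_\tau)$. Assume that $u,v>0$ on $(\tau,T]$ and that at time $T$
\begin{equation}\label{sym}
\text{either}\quad u'=v'=0,\qquad\text{or}\quad u=v\ \text{ and }\ u'=-v'.
\end{equation}
Then \eqref{S} has a neck of length $2\ga T$, whose aperture $\rho(\tau)$ is given by $\sin\rho(\tau)=1/\cosh\ga\tau$.
\end{lemma}

\begin{proof}
For $t>T$ define $(u,v)(t)=(u,v)(2T-t)$ in the first case and $(u,v)(t)=(v,u)(2T-t)$ in the second. This is a $C^2$ solution on $\R$. In the original variables it satisfies Definition \ref{d-neck} with $r_1=e^{\ga\tau}>1$.
\end{proof}

\section{The gluing}\label{s4}

Let $z,z'\in\IH^{N+1}$ be at distance $\ell$. We denote by $C(z,z')\subset\IS^N$ the open cap formed by the endpoints of the geodesic rays from $z$ which make an angle less than $\rho$ with the segment $zz'$. For $z=(0,1)$ and $z'=(0,e^\ell)$,
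\[
C(z,z')=\{|x|>r_1\}\cup\{\infty\},\qquad C(z',z)=\{|x|<r_2\}.
\]
Moving the neck by an isometry, we attach to any segment $e=zz'$ of length $\ell$ a solution $V_e$. It is a pure bubble at $z$ outside $C(z,z')$, and a pure bubble at $z'$ outside $C(z',z)$. Both its components are positive in the shell $\mathcal A_e=C(z,z')\cap C(z',z)$. By the symmetries of the neck, $V_e$ is determined by $e$ up to exchanging the components. Note also that
\begin{equation}\label{nested}
\IS^N\setminus C(z',z)\subset C(z,z').
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-tree}]
For a vertex $z$ let
\[
K_z=\IS^N\setminus\bigcup_{z'\text{ adjacent to }z}C(z,z').
\]
By admissibility, these caps are finitely many and have disjoint closures.

\emph{1. Finite trees.} We prove the following by induction on the number of edges. The sets $K_z$ and $\mathcal A_e$ form a partition of $\IS^N$, and there is a solution which is a pure bubble at $z$ on each $K_z$ and equals $V_e$ on each $\mathcal A_e$.

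For a single vertex we take a pure bubble. Suppose that a new edge $e=zz'$ is attached at $z$. The closure of $C(z,z')$ lies in the interior of the old set $K_z$, where the old solution is a pure bubble at $z$. Order the components of $V_e$ so that it equals this same pure bubble outside $C(z,z')$. Replace the old solution by $V_e$ inside $C(z,z')$.

The new function equals $V_e$ near the closed cap, and equals the old solution outside the cap. So it is a classical solution. By \eqref{nested}, the cap is the disjoint union of $\mathcal A_e$ and $K_{z'}$, which completes the induction. With the orderings just chosen,
\begin{equation}\label{super}
u_\T=\sum_eV_e-\sum_z(\deg z-1)\,(\text{pure bubble at }z).
\end{equation}

Thus $u_\T$ has finite energy. Testing \eqref{S} with $u_\T$ gives
\[
\int_{\R^N}|\nabla u_\T|^2=\int_{\R^N}\alpha\bigl(u_1^{2^*}+u_2^{2^*}\bigr)+2(1-\alpha)(u_1u_2)^{2^*/2}.
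\]
The last integrand is a conformally invariant density, so each new edge changes the integral by the same amount. This proves ii).

\emph{2. Infinite trees.} Choose a root $z_0$ and add the edges one generation at a time. Generation $n$ changes the solution only in a finite union $\Sigma_n$ of disjoint closed caps, and $\Sigma_{n+1}\subset\Sigma_n$. We obtain a solution outside $\Sigma_\T=\bigcap_n\Sigma_n$.

The two boundary spheres of a shell span hyperplanes of $\IH^{N+1}$ at distance $d_0=\log(r_2/r_1)$. The hyperplane over a cap of generation $n+1$ is separated from $z_0$ by $n$ disjoint slabs of this width. So the radius of the cap, seen from $z_0$, is $O(e^{-nd_0})$. Hence the points of $\Sigma_\T$ correspond to the ends of $\T$. Finally
\begin{equation}\label{quantum}
\int_{\mathcal A_e}\min\{u_1,u_2\}^{2^*}\,dx\quad\text{is a positive constant independent of }e,
\end{equation}
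which gives iii).

\emph{3. Equivalence.} The construction commutes with isometries, and its only choice is the ordering of the components at the root. Conversely, the solution determines the tree. Indeed, the connected components of $\{u_1u_2>0\}$ are the shells $\mathcal A_e$. Just outside the two boundary spheres of $\mathcal A_e$ the solution is a pure bubble, and the centers of these two bubbles are the endpoints of $e$. This proves i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-moduli}]
Let $\rho$ and $\ell$ be the aperture and the length of a neck. Fix a point $z_0$ and an orthonormal frame $f_0,\dots,f_N$ at $z_0$. Let $\phi$ be the hyperbolic translation by $\ell$ in the direction $f_0$. Given
\[
2\rho<\theta_1<\dots<\theta_n<\pi,
\]
let $R_j$ be the rotation about $z_0$ by the angle $\pi-\theta_j$ in the plane of $f_0$ and $f_{\min\{j,N\}}$. The points
\[
z_0,\qquad z_{j+1}=\phi R_1\phi R_2\cdots\phi R_j\phi(z_0)\quad(0\le j\le n)
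\]
form an admissible path with angle $\theta_j$ at $z_j$. By \eqref{super}, the corresponding solution depends continuously on the angles.

Since the angles increase, a congruence between two such paths cannot reverse the order of the vertices. So different angles give nonequivalent solutions, and a symmetry fixes every vertex. For $j\le N$, the points $z_0,\dots,z_{j+1}$ span the totally geodesic subspace tangent to $f_0,\dots,f_j$. Since $n\ge N$, the vertices span $\IH^{N+1}$, and a symmetry must be the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-infinite}]
If $\T$ has exactly one end, we may move $\Sigma_\T$ to $\infty$. We then get a solution to \eqref{S} of infinite energy. Half-infinite paths with different sequences of angles give uncountably many nonequivalent solutions. The path $z_j=(0,e^{j\ell})$, $j\ge0$, gives a radial one. For it, $u+v$ is positive and is periodic for $t\ge0$, which is the two-sided bound.

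Let now $\rho<\frac\pi3$. The regular trivalent tree with angles $\frac{2\pi}3$ in a hyperbolic plane is admissible. Choose a half-infinite path $z_0,z_1,\dots$ in it, and move its end to $\infty$. For $j\ge1$ let $z_j'$ be the third neighbor of $z_j$. The caps $C_j=C(z_j,z_j')$ are bounded balls of $\R^N$. They tend to infinity, because $C_j\subset C(z_{j-1},z_j)$.

Attach at each $z_j$ a path with $n_j$ edges which begins with $z_jz_j'$. The resulting tree still has one end, and $C_j$ contains $n_j$ disjoint shells. By \eqref{quantum}, we have $\sup_{C_j}\min\{u_1,u_2\}>\sup_{C_j}h$ as soon as $n_j$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-weak}]
Let $P\subset\IS^N$ be finite. Consider the star with center $(0,1)$ and one edge directed towards each point of $P$. By Theorem \ref{t-neck}\,i), for $\alpha$ close to $1$ it is admissible and its caps are as small as we wish. For i), we take for $P$ the centers of the balls.

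For ii), choose $x\in\IS^N$ with trivial stabilizer in $G$. Very close to $x$, choose a set $P_0$ of $N+1$ linearly independent unit vectors whose mutual distances are all different. Let $P=GP_0$. An element of $O(N+1)$ preserving $P$ permutes the clusters $gP_0$. After composition with an element of $G$ it preserves $P_0$. It then fixes each point of $P_0$, and so it is the identity. Hence the isometry group of the star is $G$.
\end{proof}

To justify Remark \ref{r-many}, observe that only one component is nonzero where a new edge is attached. The second component of the neck may therefore be given any other index. The shells are now the connected components of the set where two unknowns are positive, and they determine the tree as before. With enough edges, all indices can be used.

\section{Necks for weak competition}\label{s5}

In this section $\ga$ is fixed and $b\to0$. The solution $(u_\tau,v_\tau)$ will be a chain of bubbles which belong alternately to $u$ and $v$. We compare two values of $\tau$ for which the chains are almost the same, except that one of them has an extra bubble at the beginning. This will force \eqref{sym} for some intermediate $\tau$.

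Set
\[
L=\log\frac1b,\qquad \eta=b^{\frac1{1-\ga}},\qquad \lambda=\Bigl(\frac{A^{a}\,bL}{2(1-\ga)}\Bigr)^{\frac1{1-\ga}}.
\]
Thus $b\eta^\ga=\eta$ and $\lambda\asymp\eta L^{1/(1-\ga)}$. The size $\eta$ is the one below which dead cores form. The size $\lambda$ is the one at which the attraction between bubbles of the same component balances the repulsion between different components, as in \cite{CMP}.

A \emph{peak} of $u$ is a time at which $u\ge1$, $u'=0$ and $v>0$. Its \emph{data} are
\[
p=\frac{v+v'}2,\qquad q=\frac{v-v'}2.
\]
Peaks of $v$ and their data are defined by exchanging $u$ and $v$.

\subsection{From one bubble to the next}

Let $g(u)=u\sqrt{1-u^{2\ga}/a}$ for $0\le u<\omega(0)$, and
\[
P=\frac{u'+g(u)}2,\qquad m=\frac Pv,\qquad k=\frac{v'}v.
\]
Both $g(u)/u$ and $g'(u)$ are $1+O(u^{2\ga})$ for small $u$. Direct computation gives $e_u=P(u'-g(u))$, $P'=g'(u)P+\frac b2u^\ga v^a$, and
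\begin{align}
k'&=1-k^2-v^{2\ga}+bv^{\ga-1}u^a,\label{k}\\
(uv)'&=\bigl(k-g(u)/u\bigr)uv+2mv^2,\label{uv}\\
m'&=\bigl(g'(u)-k\bigr)m+\tfrac b2(uv)^\ga.\label{m}
\end{align}

In the next lemma $M$ is fixed, then $\delta$ is small, and then $b$ is small. The constants in $O(\cdot)$ depend only on $\ga$ and $M$. The symbol $o(\cdot)$ refers to $b\to0$ with $\delta$ fixed, and is uniform in the solution. We write $\e=\delta^\ga$.

\begin{lemma}\label{l-transit}
Let $(u,v)$ be a solution to \eqref{ode}--\eqref{energy} which is positive at $t_0$. Put $h=u(t_0)$, $x=(uv)(t_0)$, $m_0=m(t_0)$ and $R=\frac{bLx^\ga}{2(1-\ga)}$. Assume that
\begin{gather*}
L^{-M}\le h\le2\delta,\qquad L^{-M}\le x/\eta\le L^M,\qquad R\ge\eta\sqrt{\log L},\\
x+|m_0|\le MR,\qquad |k-1|+bv^{\ga-1}u^a\le\delta\ \text{ at }t_0.
\end{gather*}
Then there is a first time $t_*>t_0$ at which $u=v$. At this time $v'>u'$, and
\[
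D:=A\,\frac{v'^2-u'^2}{4uv}(t_*)=A(R+2m_0)+O(\e R).
\]
If $D>0$, then $u$ stays positive up to and including the first zero $T>t_0$ of $v'$. The time $T$ is a peak of $v$, with $v''(T)<0$ and with data
\[
p=A(R+m_0)+O(\e R),\qquad q=x/A+O(\e R).
\]
\end{lemma}

\begin{proof}
\emph{1.} Let $[t_0,t_1)$ be the maximal interval on which
\[
0<u<2h,\qquad 0<v<\delta,\qquad |m|<(M+3)R.
\]
By \eqref{k}, $k\ge\frac12$ there. So $v$ grows exponentially, and the last two terms of \eqref{k} have integral $O(\e)$. Writing $1-k^2=-(k+1)(k-1)$, we get $\int|k-1|=O(\e)$. Since $v(t_0)=x/h$,
\begin{equation}\label{time}
t-t_0=\log\frac{v(t)}{v(t_0)}+O(\e)=\log v(t)+\frac L{1-\ga}+o(L).
\end{equation}

From $u'=-g(u)+2mv\le-\frac u2+2(M+3)Rv$ we get
\[
u\le he^{-(t-t_0)/2}+2(M+3)Rv.
\]
As $R=o(h)$, this gives $u\le\frac32h$ and $\int u^{2\ga}=O(\e)$. Hence the coefficients in \eqref{uv} and \eqref{m} are $O(\e)$ in $L^1$. Integrating \eqref{uv},
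\begin{equation}\label{prod}
uv=(1+O(\e))x+O(Rv^2).
\end{equation}
We insert this in \eqref{m}. Since $b\int(Rv^2)^\ga=O(bR^\ga)$ and $bR^\ga=(R/\eta)^{\ga-1}R=o(R)$, we find
\begin{equation}\label{mm}
m(t)=m_0+\tfrac b2x^\ga(t-t_0)+O(\e R).
\end{equation}
By \eqref{time}, $|m|\le(M+2)R$. So $t_1$ is finite, and either $u(t_1)=0$ or $v(t_1)=\delta$.

\emph{2.} We have $u>v$ at $t_0$. In both cases $u<v$ at $t_1$, by \eqref{prod}. Thus $t_*$ exists, and \eqref{prod} gives $v(t_*)^2\asymp x$. At $t_*$ we have $u'/u=-1+o(1)$, so $v'>u'$ and $e_u=-2m\,uv\,(1+o(1))$. Moreover $m(t_*)=m_0+R/2+O(\e R)$, by \eqref{time} and \eqref{mm}. The formula for $D$ follows from
\[
v'^2-u'^2=2(e_v-e_u)=-4e_u+\tfrac{2b}a(uv)^a\quad\text{at }t_*,
\]
because $bx^\ga=o(R)$.

\emph{3.} If $D>0$, then $e_v>e_u$ at $t_*$. So $e_v(t_*)>0$ by \eqref{energy}, and $e_v$ does not decrease while $v'\ge0$. At a zero of $u$ we would have $e_v=-u'^2/2\le0$. Hence $u$ cannot vanish while $v'\ge0$. In particular $v(t_1)=\delta$. At $t_1$ we have $u-g(u)=o(R)$, so
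\[
\frac{u+u'}2=\bigl(R+m_0+O(\e R)\bigr)\delta,\qquad \frac{u-u'}2=(1+O(\e))\frac x\delta+O(R\delta).
\]
Also $e_v(t_1)=o(1)$.

On bounded intervals after $t_1$, and while $u>0$, the function $v$ is therefore $C^2$-close to a translate of $\omega$, and $(u/R)''=u/R+o(1)$. So $v'$ has a nondegenerate first zero $T$, with $v(T)=\omega(0)+o(1)>1$ and $e^{T-t_1}=(1+O(\e))A/\delta$. Between $t_1$ and $T$ the two displayed quantities are multiplied by $e^{T-t_1}$ and $e^{t_1-T}$ respectively, up to errors $o(R)$. This gives $p$ and $q$.
\end{proof}

\begin{proposition}\label{p-step}
Suppose that $u$ has a peak with $v'>0$ and data $(p,q)$, where $\eta\sqrt{\log L}\le p\le2\lambda$. Let $r=\lambda^{1-\ga}p^\ga$. Then the next crossing $u=v$ exists and is transversal, and
\[
D=r-2q+o(r).
\]
If $D>0$, the next zero of $v'$ is a nondegenerate peak of $v$. The solution is positive until then, and the new data are
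\[
\tilde p=r-q+o(r),\qquad \tilde q=p+o(r).
\]
The errors are uniform as $b\to0$.
\end{proposition}

\begin{proof}
Place the peak at $t=0$. Note that $|q|<p\le2r$ and $bp^{\ga-1}=o(1)$. By \eqref{energy}, $u(0)=\omega(0)+o(1)$. Let $t_0>0$ satisfy $\omega(t_0)=\delta$. On $[0,t_0]$ we have $v'>0$ and, in $C^1$,
\[
u=\omega+o(1),\qquad v=pe^t+qe^{-t}+o(p).
\]
So at $t_0$ we have $k=1+O(\delta^2)$, $x=(1+O(\e))Ap$ and $e_v=-2pq+o(p^2)$. By \eqref{energy}, $e_u=2pq+o(p^2)$. Since also $e_u=-2m_0x(1+O(\e))$, we obtain
\[
Am_0=-q+O(\e p),\qquad AR=(1+O(\e))r.
\]
Lemma \ref{l-transit} applies with $M$ independent of $\delta$. It gives the claims with errors $O(\e r)$, and $\delta$ is arbitrary.
\end{proof}

Fix $\tau_0>0$, and define $\tau_1=\tau_1(b)>\tau_0$ by
\[
\omega(\tau_1)^{\frac{2\ga}{1-\ga}}=\frac{\log L}L.
\]

\begin{proposition}\label{p-first}
Let $b$ be small and $\tau\in[\tau_0,\tau_1]$. The first zero of $v_\tau'$ after $\tau$ is a nondegenerate peak of $v_\tau$, and the solution is positive until then. Its data satisfy, uniformly in $\tau$,
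\[
|q_1|<p_1,\qquad p_1\asymp\eta L\,\omega(\tau)^{\frac{2\ga}{1-\ga}}.
\]
\end{proposition}

\begin{proof}
Write $\sigma=t-\tau$ and $v=\eta\,\omega(\tau)^{a/(1-\ga)}\psi$. Then
\[
\psi''=(1-v^{2\ga})\psi+\psi^\ga\bigl(u/\omega(\tau)\bigr)^a.
\]
Fix $S>1$ and let $0\le\sigma\le S$. As long as $\omega/2\le u\le2\omega$, the function $\psi$ is bounded, and so the coupling term in the equation for $u$ is $o(u)$. It follows that $u=(1+o(1))\omega$ on the whole interval. Thus $u/\omega(\tau)\asymp e^{-\sigma}$, with constants independent of $S$.

On $[0,1]$ we have $c\psi^\ga\le\psi''\le C(1+\psi)$. Multiplying the first inequality by $\psi'>0$ gives $\psi'^2\ge c\psi^a$. Hence $\psi$ and $\psi'$ lie between two positive constants at $\sigma=1$. For $\sigma\ge1$ the function $\psi$ increases, so
\[
bv^{\ga-1}u^a=\psi^{\ga-1}\bigl(u/\omega(\tau)\bigr)^a\le Ce^{-\sigma}.
\]
By \eqref{k}, $|k-1|\le C\sigma e^{-\sigma}+o(1)$.

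Fix $\delta$ small, then $S$ large, and put $t_0=\tau+S$. With constants now depending on $S$,
\[
x\asymp\eta\,\omega(\tau)^{\frac2{1-\ga}},\qquad R\asymp\eta L\,\omega(\tau)^{\frac{2\ga}{1-\ga}}\ge\eta\log L.
\]
In particular $x=o(R)$. Next, $P(\tau)=0$, and $g'(u)$ is bounded because $u\le\omega(\tau_0)+o(1)$. So the equation for $P$ gives $m_0=O(bx^\ga)=o(R)$. Lemma \ref{l-transit} applies with $M$ depending only on $\ga$. It yields $D>0$, $p_1=(1+O(\e))AR$ and $q_1=O(\e R)$.
\end{proof}

\subsection{The shooting argument}

\begin{proof}[Proof of Theorem \ref{t-neck}\,i)]
Choose $\tau_0$ with $\rho(\tau_0)=\rho$. By Lemma \ref{l-reflect}, it suffices to find $\tau\in[\tau_0,\tau_1]$ for which \eqref{sym} occurs. Suppose that there is no such $\tau$ along a sequence $b\to0$.

\emph{1. The sequence of peaks.} We start from Proposition \ref{p-first} and iterate Proposition \ref{p-step}, exchanging $u$ and $v$ each time. Let $(p_j,q_j)$ be the data of the $j$-th peak. Let $D_j$ be the value of $D$ at the following crossing. We set
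\[
Q_{2j}=p_j-q_j,\qquad Q_{2j+1}=D_j,\qquad \xi_j=p_j/\lambda,
\]
and we stop at the first index $K(\tau)\le\infty$ for which $Q_K\le0$.

We must check that $p_j$ stays in the range of Proposition \ref{p-step}. Here $r=\lambda\xi_j^\ga$. If $Q_{2j}$ and $Q_{2j+1}$ are positive, then $-2r\le q_j\le r/2+o(r)$. Therefore
\begin{equation}\label{rough}
\tfrac13\xi_j^\ga\le\xi_{j+1}\le4\xi_j^\ga.
\end{equation}
This preserves the lower bound, since $\eta\sqrt{\log L}/\lambda\to0$. Moreover $q_j\ge-o(\lambda)$ for every $j$, so $\xi_{j+1}\le2^\ga+o(1)\le2$.

Until we stop, \eqref{rough} gives
\begin{equation}\label{logs}
\log\xi_j=\ga^{j-1}\log\xi_1+O(1),
\end{equation}
uniformly in $j$. For $j\ge2$, Proposition \ref{p-step} also gives
\begin{equation}\label{approx}
\begin{gathered}
\xi_{j+1}=\xi_j^\ga-\xi_{j-1}+o(1),\\
Q_{2j}/\lambda=\xi_j-\xi_{j-1}+o(1),\qquad Q_{2j+1}/\lambda=\xi_j^\ga-2\xi_{j-1}+o(1).
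\end{gathered}
\end{equation}

\emph{2. The index $K$ is constant.} If $Q_{2j}=0$, then $u'=v'=0$ at a peak. If $Q_{2j+1}=0$, then $u'=-v'$ at a crossing, by transversality. Both are excluded by assumption. Peaks and crossings are nondegenerate, so they depend continuously on $\tau$.

Thus, if $Q_2,\dots,Q_l$ are positive on $[\tau_0,\tau_1]$, then $Q_{l+1}$ is defined and continuous there, and has constant sign. By induction,
\begin{equation}\label{KK}
K(\tau_0)=K(\tau_1).
\end{equation}

\emph{3. The limit recurrence.} Write $\xi_j$ for the sequence of $\tau_0$ and $\hat\xi_j$ for that of $\tau_1$. Let $\Lambda=\frac{\log L}{1-\ga}$. By Proposition \ref{p-first},
\[
\log\xi_1=-\ga\Lambda+O(1),\qquad \log\hat\xi_1=-(1+o(1))\Lambda.
\]
Choose $n=n(b)\to\infty$ with $\ga^n\Lambda\in(\ga,1]$. Along a subsequence, $\ga^n\Lambda\to\Lambda_0>0$.

By Proposition \ref{p-step}, there is $c_0>0$ such that $Q_{2j}>0$ and $\xi_j\le c_0$ imply $Q_{2j+1}>0$ and $Q_{2j+2}>0$. In view of \eqref{logs}, there is then a fixed $i_0$ such that $\xi_{n+i}$ and $\hat\xi_{n+1+i}$ are defined for $1-n\le i\le-i_0$. Along a further subsequence they converge, for each $i\le-i_0$, to limits $X_i$ and $\hat X_i$. Both limit sequences satisfy
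\begin{equation}\label{rec}
X_{i+1}+X_{i-1}=X_i^\ga,\qquad \log X_i=-\Lambda_0\ga^i+O(1)\quad\text{as }i\to-\infty.
\end{equation}

We claim that $X=\hat X$. The sequence $\Delta_i=|\log X_i-\log\hat X_i|$ is bounded. We have
\[
\log X_{i+1}=\ga\log X_i-\log\bigl(1+X_{i-1}/X_{i+1}\bigr),
\]
and $X_{i-1}/X_{i+1}\to0$ as $i\to-\infty$. The same holds for $\hat X$. Therefore
\[
\Delta_{i+1}\le\ga\Delta_i+\e_i(\Delta_{i-1}+\Delta_{i+1}),\qquad\text{with }\e_i\to0\text{ as }i\to-\infty.
\]
Taking the supremum over very negative $i$, we get $\Delta_i=0$ for those $i$. The recurrence then gives the claim.

\emph{4. Conclusion.} Continue $X$ forward by the recurrence as long as it is positive. Put
\[
Y_{2i}=X_i-X_{i-1},\qquad Y_{2i+1}=X_i^\ga-2X_{i-1}=X_{i+1}-X_{i-1}.
\]
These numbers are positive for very negative indices. Suppose that they are all positive. Then $X_i$ increases, stays below $1$, and converges to a number $\bar X$ with $\bar X^{\ga-1}=2$. The positive decreasing sequence $y_i=\bar X-X_i$ satisfies
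\[
y_{i+1}+y_{i-1}=\bar X^\ga-X_i^\ga=(2\ga+o(1))y_i<2y_i
\]
for large $i$. So it is eventually concave, which is impossible.

Let $l$ be the first index with $Y_l\le0$. If $Y_l=0$, the reversibility of the recurrence gives $Y_{l+1}=-Y_{l-1}<0$. Using \eqref{approx} a finite number of times, we conclude that for small $b$ in the subsequence
\[
K(\tau_0)\in\{2n+l,\,2n+l+1\},\qquad K(\tau_1)\in\{2n+l+2,\,2n+l+3\}.
\]
This contradicts \eqref{KK}.
\end{proof}

\section{Other necks}\label{s6}

In the remaining cases, the solution $(u_\tau,v_\tau)$ approaches the diagonal $u=v$ and oscillates around it many times. We use the variables
\begin{gather*}
s=\frac{u+v}2,\qquad d=\frac{u-v}2,\qquad y=\frac ds,\qquad W=s^{2\ga},\qquad \kappa=\frac{s'}s,\\
B=1+2\ga+b,\qquad \mu=\sqrt{\frac{1-b}a},\qquad \Omega=\sqrt{BW-1},\qquad Z=\frac{d'^2+\Omega^2d^2}{s^2}.
\end{gather*}
The function $d$ solves a linear second order equation, so $(d,d')$ never vanishes along our solutions. Where $BW>1$, we define a continuous angle $\Theta$ by
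\[
(d',\Omega d)=s\sqrt Z\,(\cos\Theta,\sin\Theta).
\]
Condition \eqref{sym} then reads
\begin{equation}\label{sym2}
s'(T)=0,\qquad\Theta(T)\in\tfrac\pi2\mathbb Z.
\end{equation}

\begin{lemma}\label{l-diag}
Let $c\in(0,\frac12]$. There is $\e_0>0$, depending only on $c$, with the following property. Let $b<1$, and assume that at time $t_0$
\[
\kappa\ge c,\qquad\Omega^2\ge c,\qquad\ga(1+\Omega^{-2})\le\tfrac34,\qquad 0<Z\le\e\le\e_0.
\]
Then $s'$ has a first zero $T>t_0$. We have $u,v>0$ on $[t_0,T]$, $s''(T)<0$, and
\begin{equation}\label{phase}
\Theta(T)-\Theta(t_0)=\int_{t_0}^T\Omega\,dt+O(1).
\end{equation}
If in addition $\ga\le\frac18$ and $W(t_0)\le1$, then for some $w_*=W(t_0)+O(\e)$,
\begin{equation}\label{action}
\ga\int_{t_0}^T\Omega\,dt=\int_{w_*}^{1/\mu^2}\sqrt{\frac{Bw-1}{1-\mu^2w}}\,\frac{dw}{2w}+O(\e).
\end{equation}
All constants depend only on $c$.
\end{lemma}

\begin{proof}
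\emph{1.} We work as long as $\kappa\ge0$ and $Z$ is small. Then $\Omega$ increases, and $y^2+Wy^2=O(Z)$. In particular $u,v>0$. Expanding \eqref{ode} and \eqref{energy} in $y$ gives
\[
\frac{s''}s=1-(1-b)W+O(Z),\qquad d''=-\bigl(\Omega^2+O(Z)\bigr)d,\qquad \kappa^2+\mu^2W=1+O(Z).
\]
Moreover $W'=2\ga\kappa W$ and $\Omega'/\Omega=\ga\kappa(1+\Omega^{-2})\le\frac34\kappa$. Consequently
\begin{equation}\label{kZ}
\kappa'=-\ga(1-\kappa^2)+O(Z),\qquad Z'\le\bigl(CZ-\tfrac\kappa2\bigr)Z.
\end{equation}

Let $t_1$ be the first time at which $\kappa=c/2$. On $[t_0,t_1]$ we have $Z\le\e e^{-c(t-t_0)/8}$. The time $t_1$ is finite, since $W$ grows exponentially and $\mu^2W$ is bounded. Integrating $\kappa'\ge-\ga-CZ$ gives $t_1-t_0\ge c/(4\ga)$. Hence $Z(t_1)\le C\e\ga$.

After $t_1$, as long as $Z\le2Z(t_1)$ and $\kappa\ge0$, we have $\kappa'\le-\ga/2$. This lasts at most a time $1/\ga$, which by \eqref{kZ} is too short for $Z$ to double. So $T$ exists, $s''(T)<0$, and $\int_{t_0}^TZ=O(\e)$. Since $\kappa'\le CZ$, we also have $\int_{t_0}^T|\kappa'|=O(1)$.

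\emph{2.} Let $\chi=\Omega'/(2\Omega)$. Then $\Theta'=\Omega+\chi\sin2\Theta+O(Z)$, and so
\[
\Bigl(\Theta+\frac\chi{2\Omega}\cos2\Theta\Bigr)'=\Omega+O\Bigl(Z+|\kappa'|+\frac{\Omega'}{\Omega^2}\Bigr).
\]
The error has bounded integral, which proves \eqref{phase}.

\emph{3.} If $\ga\le\frac18$, then $(Z\sqrt W)'\le(CZ-\frac38\kappa)Z\sqrt W$. As in Step 1, we get $\int_{t_0}^TZ\sqrt W=O(\e)$. Write $(\kappa,\mu\sqrt W)=\varrho(\cos\varphi,\sin\varphi)$. Then
\[
\varrho^2=1+O(Z),\qquad\varphi'=\mu\sqrt W\,(\ga+O(Z)),\qquad\varphi(T)=\frac\pi2.
\]
It follows that
\[
\frac1\mu\sqrt{B-\frac{\mu^2}{\sin^2\varphi}}\;\varphi'=\sqrt{BW-\varrho^2}\,\bigl(\ga+O(Z)\bigr)=\ga\Omega+O\bigl(Z\sqrt W\bigr).
\]
We integrate and substitute $w=\mu^{-2}\sin^2\varphi$. This gives \eqref{action} with $w_*=W(t_0)/\varrho(t_0)^2$.
\end{proof}

\subsection{The case of large $\alpha$}

\begin{proof}[Proof of Theorem \ref{t-neck}\,ii)]
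Fix $\ga$, and fix $\tau$ with $\rho(\tau)=\rho$. We first study $(u_\tau,v_\tau)$ for $b=1$. With $F=\frac1{2a}(u^a-v^a)^2$, identity \eqref{energy} reads $u'^2+v'^2=u^2+v^2-2F$. The function $J=(uv)'/(u^2+v^2)$ satisfies $J\le1$ and
\[
J'=\frac{uv}{u^2+v^2}\Bigl[\frac{4F}{u^2+v^2}+(u^a-v^a)\bigl(v^{\ga-1}-u^{\ga-1}\bigr)\Bigr]\ge0.
\]
It is positive just after $\tau$. So the solution stays positive for all later times, $uv\to\infty$, and $J$ has a limit in $(0,1]$.

Since $2F\le u^2+v^2$, we have $y\to0$ as $t\to\infty$. Hence $\kappa=J+o(1)$. Expanding in $y$,
\[
\kappa^2+\frac{d'^2}{s^2}+2aWy^2=1+o(1),\qquad \frac{s''}s=1-2\ga aWy^2+o(1).
\]
Thus $\kappa'\ge(1-\ga)(1-\kappa^2)-o(1)$, which forces $\kappa\to1$. The first identity now shows that $Z\to0$, while $\Omega\to\infty$.

Choose $t_0$ so large that $\kappa>\frac12$ on $[t_0,\infty)$ and that the inequalities of Lemma \ref{l-diag} hold strictly at $t_0$, with $c=\frac12$. This is possible because $\ga\le\frac23$. By Lemma \ref{l-start}, they still hold at $t_0$ for all $b<1$ close to $1$.

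For these $b$, the quantities $T$ and $\Theta(T)$ are continuous, and $T\to\infty$ as $b\to1$. By \eqref{phase}, $\Theta(T)\to\infty$. So \eqref{sym2} holds along a sequence $b\to1$, that is, along a sequence $\alpha=\frac1{1-b}\to\infty$. Lemma \ref{l-reflect} concludes the proof.
\end{proof}

\subsection{The case of large dimension}

\begin{proof}[Proof of Theorem \ref{t-neck}\,iii)]
Let $\bar b=1-1/\bar\alpha$. By assumption we can fix $w_1,w_2$ with
\[
\frac1{1+\bar b}<w_1<w_2<\sin^2\rho.
\]
For $w\in[w_1,w_2]$, define $\tau>0$ by $\cosh^2\ga\tau=1/w$. Then $\rho(\tau)<\rho$. We let $\ga\to0$. All estimates below are uniform in $w\in[w_1,w_2]$ and $b\in[\bar b,1)$.

The functions $(\tilde u,\tilde v)(\sigma)=(u_\tau,v_\tau)(\tau+\sigma)/\omega(\tau)$ solve
\[
\tilde u''=(1-aw\tilde u^{2\ga})\tilde u+abw\,\tilde u^\ga\tilde v^a,\qquad
\tilde v''=(1-aw\tilde v^{2\ga})\tilde v+abw\,\tilde v^\ga\tilde u^a.
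\]
With $h=\sqrt{1-w}$, their initial values are $\tilde u=1$, $\tilde u'=-h$ and $\tilde v=\tilde v'=0$.

Fix $S>0$. By Gronwall's inequality, $\tilde u$ and $\tilde v$ are bounded on $[0,S]$ for small $\ga$, as long as they are positive. So $\tilde u''\ge(h^2-o(1))\tilde u$, which gives $\tilde u\ge e^{-h\sigma}-o(1)>0$. Next, $\tilde v''\ge c_S\tilde v^\ga$ with $c_S>0$. This gives $\tilde v\ge(c_S'\sigma)^{2/(1-\ga)}$ with $c_S'>0$. Thus $\tilde u^\ga$ and $\tilde v^\ga$ tend to $1$ locally uniformly in $(0,S]$.

Hence $(\tilde u,\tilde v)$ is $C^1$-close on $[0,S]$ to the solution of the linear system
\[
\tilde u''=h^2\tilde u+bw\tilde v,\qquad \tilde v''=h^2\tilde v+bw\tilde u.
\]
Let $\nu_\pm=\sqrt{bw\pm h^2}$. The numbers $\nu_-$ and $\nu_+-h$ are bounded below by positive constants, and in $C^1([0,S])$,
\begin{align*}
\tilde u+\tilde v&=\cosh\nu_+\sigma-\frac h{\nu_+}\sinh\nu_+\sigma+o(1),\\
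\tilde u-\tilde v&=\cos\nu_-\sigma-\frac h{\nu_-}\sin\nu_-\sigma+o(1).
\end{align*}
Moreover $W=w+o(1)$ and $\Omega=\nu_-+o(1)$ on this interval.

So there is $c>0$, depending only on $\bar b$ and $w_1$, with the following property. For every small $\e$ we can fix $S$ such that Lemma \ref{l-diag} applies at $t_0=\tau+S$ for all small $\ga$. Normalize $\Theta$ by $\Theta(\tau)\in(0,\pi)$. Then $\Theta(t_0)$ stays bounded as $\ga\to0$. Since $T$ is a nondegenerate zero of $s'$, the function $\Phi(w)=\Theta(T)$ is continuous on $[w_1,w_2]$.

Subtracting the formulas \eqref{phase}--\eqref{action} for $w_1$ and $w_2$, we obtain
\[
\ga\bigl(\Phi(w_1)-\Phi(w_2)\bigr)\ge\int_{w_1+C\e}^{w_2-C\e}\frac{\sqrt{(1+\bar b)w-1}}{2w}\,dw-C\e-o(1).
\]
If $\e$ is small, the right-hand side is bounded below by a positive constant. Hence $\Phi(w_1)-\Phi(w_2)>\frac\pi2$ for all small $\ga$. So \eqref{sym2} holds for some $w\in[w_1,w_2]$, and Lemma \ref{l-reflect} gives the neck.
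\end{proof}

\end{document}
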